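\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\soc}{soc}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
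\newcommand{\fa}{\mathfrak{a}}

\begin{document}

\title{On Leopoldt defects of Drinfeld modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Leopoldt defect of every Drinfeld $\FF_q[\theta]$-module over the ring of integers of a finite separable extension of $\FF_q(\theta)$. It is the same at all finite primes and is computed from the modular Galois representation carried by the periods. We deduce exactly when the associated $P$-adic $L$-value vanishes, and exactly which Galois extensions satisfy Leopoldt's conjecture for the Carlitz module.
\end{abstract}

\thanks{MSC: 11G09, 11R58 (primary), 11J93, 20C20 (secondary).}

\maketitle

\section{Introduction}

This article concerns the analogue of Leopoldt's conjecture for Drinfeld modules. Taelman \cite{Ta} attached a finitely generated module of units to a Drinfeld module over the ring of integers of a function field. For a prime $P$ of $\FF_q[\theta]$, the `Leopoldt defect' is the amount by which the rank of this module drops on passing to its $P$-adic closure.

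Angl\`es and Taelman \cite{AT}, using a theorem of Bosser, showed that the defect vanishes for the Carlitz module over the $P$-th cyclotomic function field. Angl\`es \cite[\S6.3]{An} asked whether it always vanishes for the Carlitz module, and Lucas \cite{Lu} stated its vanishing as a conjecture for all Anderson modules. Caruso, Gazda and Lucas \cite{CGL} report that the conjecture has recently been shown to fail. This leaves the problem of computing the defect, and of deciding for which fields the conjecture is true.

We compute the defect for every Drinfeld module over a finite separable extension of $\FF_q(\theta)$, and for the Carlitz module over every finite extension. It does not depend on $P$, and is given by the generic rank of a linear family of matrices built from the Galois action on periods. For the Carlitz module over a Galois extension, its vanishing is equivalent to an inequality $\dim H^1\le \dim H^0$ for a decomposition group at infinity, and over an abelian extension it has a closed formula. We do not treat Anderson modules of higher dimension.

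The article is arranged as follows. In \S\ref{review} we recall the definition of the defect, and \S\ref{algebra} contains the representation theory that we need. In \S\ref{logs} we use Mahler's method to prove an auxiliary result on the algebraic independence of $P$-adic logarithms. The main result is Theorem \ref{main}. It is proved in \S\ref{defect}, where we also make it explicit for the Carlitz module (see Corollary \ref{carlitz}).

\section{Drinfeld modules and their units}\label{review}

We fix a power $q$ of a prime $p$ and set $A:=\FF_q[\theta]$, $K:=\FF_q(\theta)$ and $K_\infty:=\FF_q((1/\theta))$. We fix a monic irreducible $P\in A$, write $K_P$ for the completion of $K$ at $P$, and write $\CC_P$ for a completed algebraic closure of $K_P$, with absolute value $|\cdot|$. The algebraic and separable closures of $K$ in $\CC_P$ are denoted by $\bar K$ and $K^s$. For a finite extension $L$ of $K$ in $\bar K$ we write $\co_L$ for the integral closure of $A$ in $L$ and set $L_\infty:=K_\infty\otimes_KL$ and $L_P:=K_P\otimes_KL$.

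\subsection{}\label{basic}
Let $\tau$ be the $q$-th power map. A Drinfeld module $\phi$ of rank $r\ge1$ over $\co_L$ is given by an operator
\[ \phi_\theta=\theta+g_1\tau+\cdots+g_r\tau^r,\qquad g_j\in\co_L,\quad g_r\ne0 .\]
(Bad reduction is therefore allowed.) For an $\co_L$-algebra $X$ we write $\phi(X)$ for $X$ with the resulting action of $A$. The Carlitz module $C$ is given by $C_\theta=\theta+\tau$.

Homomorphisms of Drinfeld modules are always taken over $\bar K$. If $h:\phi\to\psi$ has constant coefficient $\partial h$, then the exponential and logarithm series satisfy
\[ h\circ\exp_\phi=\exp_\psi\circ\,\partial h\quad\text{and}\quad \log_\psi\circ\, h=\partial h\cdot\log_\phi .\]
If $\phi$ and $\psi$ are defined over $K^s$, then $\Hom(\phi,\psi)$ is a finitely generated $A$-module whose elements are defined over $K^s$, and $\partial$ identifies $K\otimes_A\End(\phi)$ with a finite separable extension of $K$ (cf. \cite[\S4.7]{Go}).

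\subsection{}\label{deform}
We use the following deformation of $\log_\phi$, which is due to El-Guindy and Papanikolas \cite{EP}. Let $t$ be an indeterminate that is fixed by $\tau$, and define $c_n(t)\in L(t)$ by the identity of twisted power series
\begin{equation}\label{cn}
\sum_{n\ge0}c_n(t)\tau^n:=\Bigl(1-\sum_{j=1}^r\frac{g_j}{t-\theta^{q^j}}\,\tau^j\Bigr)^{-1}=(t-\theta)(t-\phi_\theta)^{-1}.
\end{equation}
Each $c_n(t)$ is an $\co_L$-linear combination of products of at most $n$ factors of the form $(t-\theta^{q^e})^{-1}$ with $e\ge1$. If one multiplies (\ref{cn}) on the right by $t-\phi_\theta$, compares coefficients and sets $t=\theta$, one obtains the recursion that defines $\log_\phi$. Hence
\begin{equation}\label{logformula}
\log_\phi=\sum_{n\ge0}c_n(\theta)\tau^n .
\end{equation}
The polynomials $\theta^{q^e}-\theta$ are square-free, so $|c_n(\theta)|\le|P|^{-n}$ and $\log_\phi$ converges on the open unit disc of $\CC_P$.

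\subsection{}\label{units}
We set
\[ U(\phi/L):=\{x\in L_\infty:\exp_\phi(x)\in\co_L\},\qquad \cU(\phi/L):=\exp_\phi(U(\phi/L))\subseteq\phi(\co_L).\]
By Taelman's theorem \cite{Ta}, the $A$-module $U(\phi/L)$ is finitely generated and the natural map $K_\infty\otimes_AU(\phi/L)\to L_\infty$ is bijective.

Since $\phi(\co_L/P\co_L)$ is finite, the map $\log_\phi:P\co_L\to L_P$ extends uniquely to an $A$-linear map $\phi(\co_L)\to L_P$. It therefore induces a $K_P$-linear map
\[ \lambda_P:K_P\otimes_A\cU(\phi/L)\to L_P .\]
The rank of $\lambda_P$ is the rank of the $P$-adic closure of $\cU(\phi/L)\cap P\co_L$.

\begin{definition}
The `Leopoldt defect' is $\delta_P(\phi/L):=\dim_{K_P}\ker(\lambda_P)$.
\end{definition}

Lucas \cite{Lu} has defined a $P$-adic $L$-value $L_P(\phi/\co_L)\in K_P$. His class formula states that it is a non-zero multiple of the determinant of the map $\lambda_P\circ\exp_\phi$ from $K_P\otimes_AU(\phi/L)$ to $L_P$. This is the only property of $L_P(\phi/\co_L)$ that we use.

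\begin{lemma}\label{insep}
If $\phi$ is defined over $\co_{L'}$ and $L/L'$ is finite and purely inseparable, then $\delta_P(\phi/L)=\delta_P(\phi/L')$.
\end{lemma}

\begin{proof}
By induction we can assume $L^q\subseteq L'$. The projection $\rho:\phi(L)\to L/L'$ is then $A$-linear for the usual action of $A$ on $L/L'$. Since $\exp_\phi(x)\equiv x$ modulo $L'_\infty$, the kernel of $\rho$ on $\cU(\phi/L)$ is $\cU(\phi/L')$. Since $\log_\phi(u)\equiv u$ modulo $L'_P$, the composite of $\lambda_P$ with $L_P\to L_P/L'_P$ is the scalar extension of $\rho$. It follows that $\ker(\lambda_P)\subseteq K_P\otimes_A\cU(\phi/L')$, and this proves the claim.
\end{proof}

\section{Injective modules and skew group algebras}\label{algebra}

In this section all algebras and modules are finite-dimensional over $K$.

\begin{lemma}\label{inj}
Let $I$ be an injective module over an algebra $R$, let $\fa$ be a submodule of $I$, and set $J:=\{x\in\End_R(I):x(\fa)=0\}$.
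\begin{itemize}
\item[(i)] Every injective homomorphism $\fa\to I$ extends to an automorphism of $I$.
\item[(ii)] Some $x\in J$ has kernel $\fa$ if and only if $\dim\Ext^1_R(S,\fa)\le\dim\Hom_R(S,\fa)$ for every simple $R$-module $S$.
\item[(iii)] There is an $x\in J$ such that, for every semisimple module $N$, the kernel of $x$ on $\Hom_R(N,I)$ is $\Hom_R(N,\fa)$.
\item[(iv)] Let $N$ be any $R$-module. Some $x\in J$ is injective on $\Hom_R(N,I)$ if and only if $\Hom_R(S,\fa)=0$ for every composition factor $S$ of $N$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), the given map extends to an isomorphism between injective hulls in $I$ of $\fa$ and of its image. Both hulls are direct summands of $I$, and their complements are isomorphic by the Krull-Schmidt Theorem. This proves (i).

An element of $J$ with kernel $\fa$ is the same as an embedding of $I/\fa$ in $I$. As $I$ is injective, such an embedding exists if and only if $\soc(I/\fa)$ embeds in $I$. This in turn holds if and only if $\dim\Hom_R(S,I/\fa)\le\dim\Hom_R(S,I)$ for all simple $S$. Claim (ii) now follows from the exact sequence
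\[ 0\to\Hom_R(S,\fa)\to\Hom_R(S,I)\to\Hom_R(S,I/\fa)\to\Ext^1_R(S,\fa)\to0 .\]

For (iii), choose a complement $\mathfrak{c}$ to $\fa\cap\soc(I)$ in $\soc(I)$, and extend the projection $\fa\oplus\mathfrak{c}\to\mathfrak{c}$ to an endomorphism $x$ of $I$. Then $x\in J$ and $\ker(x)\cap\soc(I)=\fa\cap\soc(I)$. This suffices, since any map from a semisimple module to $I$ has image in $\soc(I)$.

Finally, the functor $\Hom_R(-,I)$ is exact. The determinant of $x$ on $\Hom_R(N,I)$ is thus the product of its determinants on $\Hom_R(S,I)$, as $S$ runs over the composition factors of $N$. Every $x\in J$ kills $\Hom_R(S,\fa)$, and so the condition in (iv) is necessary. By (iii) it is also sufficient.
\end{proof}

We apply this in the following setting. Let $M/K$ be a finite Galois extension with group $G$, let $B$ be a semisimple $K$-algebra on which $G$ acts, and let $R:=B\rtimes G$ be the skew group algebra. For $R$-modules $Y$ and $Y'$, the group $G$ acts by conjugation on $\Hom_B(Y,Y')$, with invariants $\Hom_R(Y,Y')$.

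\begin{lemma}\label{skew}\
\begin{itemize}
\item[(i)] One has $\Ext^1_R(Y,Y')\cong H^1(G,\Hom_B(Y,Y'))$.
\item[(ii)] Let $I$ be an $R$-module that is also an $M$-vector space, on which $B$ acts linearly and $G$ acts semilinearly. Then the natural map $M\otimes_K\Hom_R(Y,I)\to\Hom_B(Y,I)$ is bijective for every $Y$, and $I$ is an injective $R$-module.
\end{itemize}
\end{lemma}

\begin{proof}
Every extension of $Y$ by $Y'$ has a $B$-linear section $s$, and the isomorphism in (i) sends the extension to the class of the cocycle $\sigma\mapsto\sigma s\sigma^{-1}-s$. The first assertion of (ii) is Galois descent for the semilinear action of $G$ on the $M$-space $\Hom_B(Y,I)$. Since $\Hom_B(-,I)$ is exact, it implies that $\Hom_R(-,I)$ is exact.
\end{proof}

\section{Logarithms at finite places}\label{logs}

\subsection{Statement of the result}
We fix a finite extension $F$ of $K$ in $K^s$ and Drinfeld modules $\psi_1,\dots,\psi_m$ over $\co_F$ of the same rank $r$, any two of which are either equal or non-isogenous.

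\begin{theorem}\label{indep}
Let $u_1,\dots,u_m$ be elements of $F$ with $|u_i|<1$. Assume that, for each $\psi$, the elements $u_i$ with $\psi_i=\psi$ are linearly independent over $\End(\psi)$. Then the elements $\log_{\psi_i}(u_i)$ of $\CC_P$ are algebraically independent over $\bar K$.
\end{theorem}

\begin{remark}
At the infinite place, results of this form are due to Papanikolas \cite{Pa} and to Chang and Papanikolas \cite{CP}. At finite places, Bosser proved the linear independence of Carlitz logarithms in the appendix to \cite{AT}, and Carlitz multiple polylogarithms have been studied by Chen \cite{Ch} (linear relations) and Matsuzuki \cite{Ma} (algebraic independence). We need arbitrary rank, and so give a proof. The use of Mahler's method for Carlitz logarithms is due to Denis \cite{De}, and was extended to algebraic points by Estienne \cite{Es}. Our treatment of the functions combines Kummer theory, in the manner of Ribet \cite{Ri}, with Serre's idea of Frobenius tori.
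\end{remark}

To prove the theorem we enlarge $F$ so that it contains the coefficients of all endomorphisms of the $\psi_i$, and also the residue field $\FF_Q$ of its place defined by $|\cdot|$. We write $Q=q^f$ and fix a uniformiser $\pi\in F$ at this place, so that $F\subset\FF_Q((\pi))$. Neither $\pi$ nor $\theta$ is a $p$-th power in $F$. Hence $F/\FF_Q(\pi)$ is separable and $d\theta/d\pi\neq0$.

We regard $F(t)$ as a subfield of $\Omega:=\FF_Q(t)((\pi))$, and extend $\tau$ continuously to $\Omega$ with $\tau(t)=t$. Writing $c_{i,n}(t)$ for the coefficients (\ref{cn}) of $\psi_i$, we define elements of $\Omega$ by
\[ \ell_i:=\sum_{n\ge0}c_{i,n}(t)\,u_i^{q^n}\in\FF_Q(t)[[\pi]]\quad\text{and}\quad y_i:=\frac{\ell_i}{t-\theta}.\]
If $\psi_{i,\theta}=\theta+\sum_jg_{ij}\tau^j$, then (\ref{cn}) gives
\begin{equation}\label{diffeq}
\ell_i=u_i+\sum_{j=1}^r\frac{g_{ij}}{t-\theta^{q^j}}\,\tau^j\ell_i,\qquad\text{or equivalently}\qquad ty_i-\psi_{i,\theta}(y_i)=u_i .
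\end{equation}

\subsection{Independence of the functions}

\subsubsection{}
We set $\LL:=\bar K((t))$ and $\cG:=\Aut(\bar K/F)$. Both $\tau$ and $\cG$ act on $\LL$ through the coefficients. The fixed field of $\tau$ is $k:=\FF_q((t))$, which we make an $A$-algebra by $\theta\mapsto t$. The space
\[ V_i:=\{v\in\LL:tv=\psi_{i,\theta}(v)\}\]
is the rational $\theta$-adic Tate module of $\psi_i$, and has dimension $r$ over $k$. We fix an algebraic closure $\bar k$ of $k$, set $\bar V_i:=\bar k\otimes_kV_i$, and recall three facts.

\begin{itemize}
\item[(a)] Each $\bar V_i$ is a semisimple $\bar k[\cG]$-module, and $\Hom_{\bar k[\cG]}(\bar V_i,\bar V_j)=\bar k\otimes_A\Hom(\psi_i,\psi_j)$.
\item[(b)] Consider a finite place of $F$ that is prime to $\theta$, has residue cardinality $n$, and is of good reduction for $\psi_i$. The eigenvalues on $V_i$ of a Frobenius element at this place are algebraic over $\FF_q(t)$, and have absolute value $n^{1/r}$ at every place above $t=\infty$.
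\item[(c)] The Kummer map $\kappa:\bar k\otimes_A\psi_i(F)\to H^1(\cG,\bar V_i)$ is injective.
\end{itemize}

Over $k$, fact (a) consists of the semisimplicity theorem and the Tate conjecture \cite{Tg1,Tg2}. It persists over $\bar k$ because $K\otimes_A\End(\psi_i)$ is separable over $K$. Fact (b) is due to Drinfeld (cf. \cite[\S4.12]{Go}). For (c), Poonen \cite{Po} has shown that $\psi_i(F)$ is the direct sum of a finite module and a free module. Hence $\FF_q[[t]]\otimes_A\psi_i(F)$ embeds in the $\theta$-adic completion of $\psi_i(F)$, and so in the first cohomology of the Tate module. One obtains (c) by inverting $t$ and then choosing a $k$-basis of $\bar k$.

\subsubsection{}
We can now prove the functional version of Theorem \ref{indep}.

\begin{proposition}\label{functional}
The elements $\tau^jy_i$, for $1\le i\le m$ and $0\le j<r$, are algebraically independent over $F(t)$.
\end{proposition}

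\begin{proof}
Let $\cI$ be the kernel of the map from the polynomial ring $F(t)[Y_{ij}]$ to $\Omega$ that sends $Y_{ij}$ to $\tau^jy_i$. We extend $\tau$ to this ring by setting $\tau Y_{ij}:=Y_{i,j+1}$ for $j<r-1$ and
\[ \tau Y_{i,r-1}:=g_{ir}^{-1}\Bigl((t-\theta)Y_{i0}-\sum_{j=1}^{r-1}g_{ij}Y_{ij}-u_i\Bigr).\]
By (\ref{diffeq}), the proper ideal $\cI$ is stable under $\tau$. We must show that it is zero.

Let $\cA$ be the set of $(a_i)\in\LL^m$ with $ta_i-\psi_{i,\theta}(a_i)=u_i$ for all $i$. If $u_{i,0}=u_i$ and $\psi_{i,\theta}(u_{i,n+1})=u_{i,n}$, then $\cA$ contains the point with coordinates $-\sum_{n\ge0}u_{i,n+1}t^n$. Thus $\cA$ is an affine space over $k$ under $V:=\bigoplus_iV_i$, the group $\cG$ acts on it by affine maps, and the class of this action is $-(\kappa(u_i))_i$.

We regard $\LL\otimes_kk[\cA]$ as the ring of $\LL$-valued polynomial functions on $\cA$. Sending $Y_{ij}$ to the function $a\mapsto\tau^ja_i$ defines a map of $\LL$-algebras
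\[ \LL[Y_{ij}]\to\LL\otimes_kk[\cA].\]
It is bijective, because the Casorati matrix $(\tau^jv_l)_{j,l}$ of a $k$-basis $(v_l)_l$ of $V_i$ is invertible. It carries $\tau$ to $\tau\otimes1$, and the image of $F(t)[Y_{ij}]$ is fixed by the diagonal action of $\cG$. Now an $\LL$-subspace of $\LL\otimes_kk[\cA]$ that is stable under $\tau\otimes1$ is defined over $k$. (To see this, apply $\tau\otimes1-1$ to elements of minimal support that have a coefficient equal to $1$.) The ideal generated by $\cI$ is therefore $\LL\otimes_k\cI_0$ for a proper $\cG$-stable ideal $\cI_0$ of $k[\cA]$.

Let $Z\ne\emptyset$ be the zero set of $\cI_0$ in $\cA(\bar k)$, and let $\Gamma$ be the Zariski closure of the image of $\cG$ in the affine group of $\cA(\bar k)$. Then $Z$ is stable under $\Gamma$. It is thus enough to show that the group $W$ of translations in $\Gamma$ is the whole of $\bar V:=\bigoplus_i\bar V_i$.

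The image of $\Gamma$ in ${\rm GL}(\bar V)$ is a closed subgroup. It therefore contains the semisimple part $s$ of a Frobenius element at a place that satisfies the conditions of (b) for all $i$. By (b), every relation $\prod_l\alpha_l^{n_l}=1$ between the eigenvalues of $s$ has $\sum_ln_l=0$. The Zariski closure of $\langle s\rangle$ is the diagonalisable group defined by these relations, and so contains all scalars. Since $W$ is normal in $\Gamma$, it follows that $W$ is a $\bar k[\cG]$-submodule of $\bar V$.

Choose $\sigma\in\Gamma$ whose linear part is a scalar $c\neq1$, and let $a\in\cA(\bar k)$ be its fixed point. For $\gamma\in\cG$, the commutator $\gamma\sigma\gamma^{-1}\sigma^{-1}$ is translation by $(1-c)(\gamma a-a)$. The cocycle $\gamma\mapsto\gamma a-a$, which represents $-(\kappa(u_i))_i$, therefore takes values in $W$.

Suppose that $W\ne\bar V$. By (a), there are an index $j$ and a non-zero $\cG$-equivariant map $\bar V\to\bar V_j$ that kills $W$. Its components $e_i$ belong to $\bar k\otimes_A\Hom(\psi_i,\psi_j)$, and so vanish unless $\psi_i=\psi_j$. We obtain $\kappa(\sum_ie_iu_i)=0$, and hence $\sum_ie_iu_i=0$ in $\bar k\otimes_A\psi_j(F)$ by (c). This contradicts the independence of the $u_i$, since $\bar k$ is flat over $A$.
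\end{proof}

\subsection{The proof of Theorem \ref{indep}}
We use Fernandes's analogue \cite[Th. 1.1]{Fe} of a theorem of Ku. Nishioka. We state it for the finite extension $F$ of $\FF_Q(1/\pi)$.

\begin{theorem}[Fernandes]\label{fernandes}
Let $\mathbf{f}(z)$ be a column of series in $F[[z]]$ that converge near $0$ and satisfy $\mathbf{f}(z^d)=X(z)\mathbf{f}(z)$, with $d\ge2$ and $X$ an invertible matrix over $F(z)$. Let $\alpha\in\bar K$ satisfy $0<|\alpha|<1$, and assume that no $\alpha^{d^e}$ with $e\ge0$ is a pole of $X$ or of $X^{-1}$. Then the transcendence degree of $F(\mathbf{f}(\alpha))$ over $F$ is equal to that of $F(z,\mathbf{f}(z))$ over $F(z)$.
\end{theorem}

For $h\in\Omega$ we write $h^\sharp(z)\in\FF_Q(\theta)((z))$ for the series obtained by replacing $t$ by $\theta$ and $\pi$ by $z$. The map $h\mapsto h^\sharp$ is an isomorphism of fields, and $(\tau^fh)^\sharp(z)=h^\sharp(z^Q)$.

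\subsubsection{}
We first check convergence. Let $\TT$ be the Banach algebra of series in $\CC_P[[z]]$ that converge for $|z|\le|\pi|$. If $x\in F$ and $|x|\le1$, then $x^\sharp$ belongs to $\TT$, has norm $|x|$, and satisfies $x^\sharp(\pi)=x$. Let $\zeta\in\FF_Q$ be the residue of $\theta$, so that $|\theta-\zeta|=|P|$. For $e\ge1$ one has
\[ (t-\theta^{q^e})^\sharp=(\theta-\zeta^{q^e})-\bigl((\theta-\zeta)^{q^e}\bigr)^\sharp .\]
The first term on the right is a constant of absolute value at least $|P|$, and the second has norm $|P|^{q^e}<|P|$. The left hand side is therefore a unit of $\TT$ whose inverse has norm at most $|P|^{-1}$, and its value at $\pi$ is $\theta-\theta^{q^e}$.

The $n$-th term of the series that defines $(\tau^j\ell_i)^\sharp$ thus has norm at most $|P|^{-n}|u_i|^{q^n}$. It follows that $(\tau^j\ell_i)^\sharp\in\TT$ and, by (\ref{logformula}), that
\begin{equation}\label{value}
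\ell_i^\sharp(\pi)=\log_{\psi_i}(u_i).
\end{equation}

\subsubsection{}
We next construct the Mahler system. Let $\mu\in\FF_Q(\pi)[t]$ be the minimal polynomial of $\theta$ over $\FF_Q(\pi)$. The polynomial $\mu_n:=\tau^n\mu$ is separable, and is divisible by $t-\theta^{q^n}$ in $F[t]$. We claim that $\mu_n(\theta)\ne0$ for $n\ge1$. Indeed, the coefficients of $\mu_n$ are $p$-th powers. If $\mu_n(\theta)=0$, then differentiation gives $\mu_n'(\theta)\cdot d\theta/d\pi=0$, which is impossible.

We set $\cR:=\FF_Q(\pi)[t,\mu_1^{-1},\mu_2^{-1},\dots]$. Since $\mu_n^\sharp(\pi^{Q^e})=\mu_{n+ef}(\theta)$, the above claim shows that
\begin{equation}\label{regular}
\text{for $h\in\cR$ and $e\ge0$, the rational function $h^\sharp(z)$ has no pole at $\pi^{Q^e}$.}
\end{equation}
The subring $\cR_F:=F\otimes_{\FF_Q(\pi)}\cR$ of $F(t)$ is stable under $\tau$, and contains $t-\theta^{q^n}$ as a unit for each $n\ge1$.

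Let $\mathbf{v}$ be the column whose entries are $1$ and the elements $\tau^j\ell_i$ with $0\le j<r$. By Proposition \ref{functional}, these entries are a basis of a free $\cR_F$-submodule $\mathcal{M}$ of $\Omega$. Solving (\ref{diffeq}) for $\tau^r\ell_i$ expresses $\tau\mathbf{v}$ as the product of $\mathbf{v}$ with a matrix over $\cR_F$ of determinant $\pm\prod_ig_{ir}^{-1}(t-\theta^{q^r})$. This is a unit, and so the entries of $\tau^f\mathbf{v}$ are also an $\cR_F$-basis of $\mathcal{M}$.

Fix a basis $(b_l)_l$ of $F$ over $\FF_Q(\pi)$ with $b_1=1$ and all $|b_l|\le1$. By separability, $(b_l^Q)_l$ is also a basis. Let $\mathbf{w}$ be the column formed by all products of some $b_l$ with an entry of $\mathbf{v}$. The entries of $\mathbf{w}$ and those of $\tau^f\mathbf{w}$ are then two $\cR$-bases of $\mathcal{M}$. Hence there is an invertible matrix $X$ over $\cR$ with
\[ \mathbf{w}^\sharp(z^Q)=X^\sharp(z)\,\mathbf{w}^\sharp(z).\]

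By (\ref{regular}) we can apply Theorem \ref{fernandes} with $\alpha=\pi$ and $d=Q$. Proposition \ref{functional} implies that the entries of $\mathbf{w}^\sharp$ have transcendence degree $rm$ over $\FF_Q(\theta,z)$, and so also over its algebraic extension $F(z)$. Their values at $\pi$ lie in the field generated over $F$ by the $rm$ numbers $(\tau^j\ell_i)^\sharp(\pi)$. These numbers are therefore algebraically independent. In view of (\ref{value}), this proves Theorem \ref{indep}. \qed

\section{The Leopoldt defect}\label{defect}

\subsection{Statement of the main result}
We fix a finite separable extension $L$ of $K$ and a Drinfeld module $\phi$ over $\co_L$. Let $\Phi$ be the finite set of conjugates of $\phi$ over $K$, and consider the algebra
\[ B:=\bigoplus_{\psi,\psi'\in\Phi}K\otimes_A\Hom(\psi,\psi').\]
It is a product of matrix algebras over the fields $E_\psi:=K\otimes_A\End(\psi)$, with one factor for each isogeny class in $\Phi$. We write $e_\psi\in B$ for the identity map of $\psi$.

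We fix a finite Galois extension $M$ of $K$ that contains $L$ and the coefficients of all homomorphisms between members of $\Phi$, and set
\[ G:=\Gal(M/K),\qquad H:=\Gal(M/L),\qquad R:=B\rtimes G,\qquad I:=M^\Phi .\]
Then $I$ is an $R$-module. A homomorphism $h:\psi\to\psi'$ maps the $\psi$-coordinate to the $\psi'$-coordinate through multiplication by $\partial h$, and $\sigma\in G$ acts by $(\sigma y)_{\sigma\psi}=\sigma(y_\psi)$. For each $R$-module $Y$ we set
\[ Y_L:=(e_\phi Y)^H=\Hom_R(N,Y),\qquad\text{where}\quad N:=Re_\phi\otimes_{K[H]}K .\]
In particular, we identify $L$ with the subspace $I_L$ of $I$.

Let $\Pi$ be the $K$-span of the kernel of $\prod_\psi\exp_\psi$ on $M_\infty^\Phi=K_\infty\otimes_KI$. This is an $R$-module. We fix a place $w$ of $M$ above $\infty$, with decomposition group $D\subseteq G$, and write $\Lambda$ for the component of $\Pi$ in $M_w^\Phi$. Thus $\Pi$ is induced from the $(B\rtimes D)$-module $\Lambda$ of periods. For an $R$-module $S$ and $i\in\{0,1\}$ we set
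\[ h^i(S):=\dim_KH^i(D,\Hom_B(S,\Lambda)).\]

\begin{theorem}\label{main}
The $R$-module $\Pi$ embeds in $I$. Let $\fa$ be the image of any embedding, and set $J:=\{x\in\End_R(I):x(\fa)=0\}$. Then the following hold for every prime $P$.
\begin{itemize}
\item[(i)] One has
\[ \delta_P(\phi/L)=\min_{x\in J}\,\dim_K\bigl(L\cap\ker(x)\bigr)-\dim_K(L\cap\fa).\]
In particular, $\delta_P(\phi/L)$ does not depend on $P$.
\item[(ii)] If $h^1(S)\le h^0(S)$ for every simple $R$-module $S$, then $\delta_P(\phi/L)=0$. If $L=M$, then the converse also holds.
\item[(iii)] If $N$ is semisimple, then $\delta_P(\phi/L)=0$.
\item[(iv)] One has $L_P(\phi/\co_L)\neq0$ if and only if $h^0(S)=0$ for every composition factor $S$ of $N$.
\end{itemize}
\end{theorem}

\begin{remark}\label{tame}
The condition in (ii) holds if $D$ has a normal subgroup $D'$ of order prime to $p$ with cyclic quotient. Indeed, for a finite-dimensional $K[D]$-module $Y$, the space $H^1(D,Y)$ then embeds in the coinvariants of $Y^{D'}$ under a generator of $D/D'$, and these have the same dimension as $Y^D$. A non-zero defect therefore requires $M/K$ to be wildly ramified at infinity. Taking $\phi=C$ and $L$ cyclotomic, one recovers the vanishing proved in \cite{AT}.
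\end{remark}

\begin{remark}
For number fields, it is a familiar idea that algebraic independence of logarithms should reduce the rank of a regulator to a generic rank (see Jaulent \cite{Ja} and Roy \cite{Ro}). The group algebras that occur there are semisimple, and so no defect is expected. In Theorem \ref{main}, any defect is caused by the failure of $R$ to be semisimple.
\end{remark}

\subsection{Reduction steps}

\subsubsection{}
We first determine the structure of the subspace
\[ \cV:=\bigoplus_{\psi\in\Phi}K\cdot U(\psi/M)\]
of $M_\infty^\Phi$.

\begin{proposition}\label{structure}
The space $\cV$ is an $R$-module that contains $\Pi$ and is isomorphic to $I$. In addition, $\exp_\phi$ induces an isomorphism $\cV_L/\Pi_L\cong K\otimes_A\cU(\phi/L)$.
\end{proposition}

\begin{proof}
It is clear that $\cV$ contains $\Pi$ and is stable under $G$. Let $h:\psi\to\psi'$ be a homomorphism. The submodule $h(\co_M)+\co_M$ of $\psi'(M)$ lies in a fractional ideal, and so is finite modulo $\co_M$. There is thus a non-zero $a\in A$ with $\psi'_a(h(\co_M))\subseteq\co_M$. It follows that $a\,\partial h\cdot U(\psi/M)\subseteq U(\psi'/M)$, and hence that $\cV$ is stable under $B$.

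Taelman's theorem identifies the $R$-modules $K_\infty\otimes_K\cV$ and $K_\infty\otimes_KI$. The Noether-Deuring Theorem then gives $\cV\cong I$. Finally, since $M_\infty^H=L_\infty$ and $\co_M^H=\co_L$, one has $\cV_L=K\cdot U(\phi/L)$, and $\Pi_L$ is the $K$-span of the kernel of $\exp_\phi$ on $L_\infty$. This implies the last assertion.
\end{proof}

\subsubsection{}
We set $Y:=\cV/\Pi$ and regard $\cV_L/\Pi_L$ as a subspace of $Y_L$. Each element of $\Hom_R(Y,I)$ then restricts to a map $\cV_L/\Pi_L\to L$. The next result shows that $\lambda_P$ is a generic member of this family.

\begin{proposition}\label{generic}
Let $x_1,\dots,x_m$ be a $K$-basis of $\Hom_R(Y,I)$. There are elements $z_1,\dots,z_m$ of $\CC_P$, algebraically independent over $K$, for which the scalar extension of $\lambda_P$ to $\CC_P$ is the map
\[ \sum_{i=1}^m z_i\otimes x_i:\ \CC_P\otimes_K(\cV_L/\Pi_L)\to\CC_P\otimes_KL .\]
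\end{proposition}

\begin{proof}
As in \S\ref{units}, each series $\log_\psi$ extends to a $K$-linear map $K\otimes_A\psi(\co_M)\to\CC_P$. We define
\[ \lambda:Y\to\CC_P^\Phi,\qquad v\mapsto\bigl(\log_\psi(\exp_\psi(v_\psi))\bigr)_{\psi\in\Phi}.\]
For every $u\in\psi(\co_M)$ there are non-zero $a\in A$ for which $|\psi_a(u)|$ is arbitrarily small. The identities in \S\ref{basic} therefore show that $\lambda$ is $B$-linear. By Lemma \ref{skew}(ii), the maps $x_i$ are an $M$-basis of $\Hom_B(Y,I)$, and hence a $\CC_P$-basis of $\Hom_B(Y,\CC_P^\Phi)$. We can thus write $\lambda=\sum_iz_ix_i$ with $z_i\in\CC_P$.

Choose one module $\psi$ from each isogeny class in $\Phi$, and an $E_\psi$-basis of each corresponding space $e_\psi Y$. By the structure of $B$, evaluation at all of these basis elements is an isomorphism $\Hom_B(Y,I)\cong M^m$. The values of $\lambda$ at these elements are therefore obtained from $(z_i)_i$ by an invertible matrix over $M$.

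After scaling, we can assume that the basis of $e_\psi Y$ is represented by elements of $U(\psi/M)$ whose exponentials have absolute value less than $1$. These exponentials are linearly independent over $\End(\psi)$, because $\exp_\psi$ induces an $E_\psi$-linear injection $e_\psi Y\to K\otimes_A\psi(M)$. All members of $\Phi$ have the same rank, and so Theorem \ref{indep} implies that the above values of $\lambda$ are algebraically independent. The same is then true of the $z_i$.

It remains to identify $\lambda_P$. We use the decomposition of $\CC_P\otimes_KL$ indexed by the embeddings $\sigma|_L$ with $\sigma\in G$. For $v\in\cV_L$, the component of $\lambda_P(\exp_\phi(v))$ at $\sigma|_L$ is
\[ \log_{\sigma\phi}\bigl(\sigma(\exp_\phi(v))\bigr)=\lambda(\sigma v)_{\sigma\phi}=\sum_iz_i\,x_i(\sigma v)_{\sigma\phi}=\sum_iz_i\,\sigma(x_i(v)),\]
where in the last term $x_i(v)$ is regarded as an element of $L$. This is the corresponding component of $\sum_iz_i\otimes x_i(v)$.
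\end{proof}

\subsection{The proof of Theorem \ref{main}}
Proposition \ref{structure} shows that $\Pi$ embeds in $I$. The module $I$ is injective by Lemma \ref{skew}(ii), and so Lemma \ref{inj}(i) allows us to choose an isomorphism $\cV\cong I$ that carries $\Pi$ onto $\fa$. This identifies $\Hom_R(Y,I)$ with $J$, and $\cV_L/\Pi_L$ with $L/(L\cap\fa)$.

By Proposition \ref{generic}, the rank of $\lambda_P$ is the rank on $L$ of $\sum_iT_ix_i$, where the $T_i$ are indeterminates. Since $K$ is infinite, this is the largest rank on $L$ of an element of $J$. This proves (i).

The group $G$ permutes the places of $M$ above $\infty$ transitively. Lemma \ref{skew}(i) and Shapiro's Lemma therefore give
\[ \dim_K\Hom_R(S,\fa)=h^0(S)\quad\text{and}\quad\dim_K\Ext^1_R(S,\fa)=h^1(S).\]
By Lemma \ref{inj}(ii), the inequalities in claim (ii) thus hold if and only if $\ker(x)=\fa$ for some $x\in J$. If there is such an $x$, then (i) gives $\delta_P(\phi/L)=0$. Conversely, if $L=M$ and the defect vanishes, then (i) gives an $x\in J$ with $e_\phi\ker(x)=e_\phi\fa$. Since $G$ acts transitively on $\Phi$, this implies $\ker(x)=\fa$, and so (ii) is proved.

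As $L=\Hom_R(N,I)$, claim (iii) follows from (i) and Lemma \ref{inj}(iii).

Finally, by the class formula recalled in \S\ref{units}, one has $L_P(\phi/\co_L)\ne0$ if and only if both $\Pi_L$ and $\delta_P(\phi/L)$ vanish. By (i), this happens if and only if some $x\in J$ is injective on $L$. Claim (iv) is therefore a consequence of Lemma \ref{inj}(iv). \qed

\subsection{The Carlitz module}
We now take $\phi=C$, which is the setting of the question of Angl\`es. By Lemma \ref{insep}, the defect over any finite extension is equal to that over its maximal separable subextension, and so we continue to assume that $L/K$ is separable.

In this case $B=K$, $R=K[G]$ and $N=K[G/H]$, and $M$ can be any finite Galois extension that contains $L$. Fix $\xi$ with $\xi^{q-1}=-\theta$. The period lattice of $C$ is generated by an element of $\xi K_\infty^\times$ (cf. \cite[\S3.2]{Go}). Hence $\Lambda=0$ if $\xi\notin M_w$. If $\xi\in M_w$, then $\Lambda$ is a line on which $D$ acts by the character $\omega:D\to\FF_q^\times$ with $\omega(d):=d(\xi)/\xi$.

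\begin{corollary}\label{carlitz}
If $\xi\notin M_w$, then $\delta_P(C/L)=0$ and $L_P(C/\co_L)\neq0$ for every $P$. If $\xi\in M_w$, then the following hold for every $P$.
\begin{itemize}
\item[(i)] The rank of $\lambda_P$ is the largest rank of right multiplication on $K[H\backslash G]$ by an element of the right ideal $\sum_{d\in D}(d-\omega(d))K[G]$.
\item[(ii)] If $L=M$, then $\delta_P(C/L)=0$ if and only if every simple $K[G]$-module $S$ satisfies
\[ \dim_KH^1(D,S\otimes\omega)\le\dim_KH^0(D,S\otimes\omega).\]
\item[(iii)] Assume that $L=M$ and $G$ is abelian. Let $D_p$ be the Sylow $p$-subgroup of $D$, and let $\epsilon$ be the exponent of $D_p$. Then
\[ \delta_P(C/L)=[G:D]\Bigl(\frac{|D_p|}{\epsilon}-1\Bigr).\]
In particular, the defect vanishes if and only if $D_p$ is cyclic.
\end{itemize}
\end{corollary}

\begin{proof}
If $\Lambda=0$, then every $h^i(S)$ vanishes, and Theorem \ref{main}(ii) and (iv) give the first assertion. Assume now that $\xi\in M_w$.

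A normal basis identifies $I$ with $K[G]$, its endomorphisms with right multiplications, and $L$ with $K[H\backslash G]$. We can take $\fa=K[G]\cdot\sum_{d\in D}\omega(d)^{-1}d$. Then $J$ is the right annihilator of $\fa$, which has codimension $\dim_K\fa=[G:D]$ in $K[G]$. It contains the right ideal in (i), which has the same codimension. The two are therefore equal, and this proves (i). Claim (ii) is Theorem \ref{main}(ii), with $S$ replaced by its dual.

To prove (iii), write $D=D'\times D_p$ and let $e\in K[D']$ be the idempotent of $\omega$. Since $\omega$ is trivial on $D_p$, the ideal $J$ is generated by $1-e$ and the elements $e(d-1)$ with $d\in D_p$. Every $x\in J$ thus satisfies $(ex)^\epsilon=0$, and so
\[ \dim_K\ker(x)\ \ge\ \frac{\dim_KeK[G]}{\epsilon}=\frac{[G:D]\,|D_p|}{\epsilon}.\]
Equality holds for $x=(1-e)+e(d-1)$ with $d\in D_p$ of order $\epsilon$. The formula now follows from Theorem \ref{main}(i).
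\end{proof}

\begin{example}\label{examples}
In each of the following cases, the conclusion holds for every $P$.

(i) Let $L/K$ have degree $n$ prime to $p$ and Galois closure with group $S_n$. The module $K[G/H]$ is then semisimple. By Theorem \ref{main}(iii) one has $\delta_P(C/L)=0$, however $L$ ramifies at infinity.

(ii) Let $q=2$, and let $L/K$ be an elementary abelian $2$-extension of degree $n>1$ that is totally ramified at infinity. The units have rank $n-1$, and Corollary \ref{carlitz}(iii) shows that their $P$-adic closure has rank exactly $n/2$.

(iii) Let $q>2$ and $L=K(y)$ with $y^q+\theta y=\theta^{q+1}$. Then $L/K$ has degree $q$ and is totally ramified at infinity, so $\xi\notin L_\infty$ and $\exp_C$ is injective on $L_\infty$. The Galois closure is $L(\xi)$, with $G=D=\FF_q\rtimes\FF_q^\times$. Filtering the functions on $\FF_q$ by degree shows that the composition factors of $K[G/H]$ are the characters $\omega^j$ with $0\le j\le q-1$. Hence $L_P(C/\co_L)=0$ by Theorem \ref{main}(iv). Since $\omega$ occurs only once, Corollary \ref{carlitz}(i) gives $\delta_P(C/L)=1$.
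\end{example}

\begin{remark}
We claim no priority for the fact that the defect can be non-zero, for which we refer to the work cited as [Kr] in \cite{CGL}. The purpose of Example \ref{examples}(ii) and (iii) is to exhibit exact values.
\end{remark}

\end{document}
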